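# A short proof of the Weber–Andrews–Jindal outage theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weber, Andrews and Jindal gave upper and lower bounds on the outage probability of a Poisson wireless network with arbitrary fading, and showed that the lower bound is exact up to a second-order term. Their proof of this last claim imports the series expansion of a stable density. We replace that expansion by a one-line inequality: the total non-dominant interference $T$, in units of the outage threshold, satisfies $\mathbb P(T>1)\le(\mathbb ET)^2$. The whole theorem then follows from an area computation and one elementary identity. The proof also gives an explicit error bound at every threshold. The original statement omits two side conditions, and we show that neither can be dropped.

## 1. The theorem

Fix $\alpha>2$ and put
$$\delta=\frac2\alpha,\qquad a=\frac{\delta}{1-\delta},\qquad b=\frac{\delta}{2-\delta}.$$
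The model consists of three independent objects:

- the interferer locations $\{X_i\}$, a Poisson process on $\mathbb R^2$ of intensity $\mu>0$;
- i.i.d. channel gains $\Psi_i\ge0$, with $0<\mathbb E[\Psi^\delta]<\infty$;
- the received signal power $W\in(0,\infty)$.

The interference-to-signal ratio and the outage probability are
$$Y=\frac1W\sum_i\Psi_i|X_i|^{-\alpha},\qquad \bar F(y)=\mathbb P(Y>y)\quad(y>0).$$
Write
$$K=\pi\,\mathbb E[\Psi^\delta]\,W^{-\delta},\qquad \kappa=\mathbb EK,\qquad z=\mu y^{-\delta}.$$
In [1], $W=\Psi_0D^{-\alpha}$ for an independent gain $\Psi_0$ and link length $D$, so that $\kappa=\pi\,\mathbb E[\Psi^\delta]\,\mathbb E[\Psi^{-\delta}]\,\mathbb E[D^2]$. We allow $W$ to have any law.

Define
$$c(x)=\begin{cases}\min\left\{1,\dfrac{bx}{(1-ax)^2}\right\},& ax<1,\\[2mm] 1,& ax\ge1,\end{cases}$$
and
$$\bar F^l(y)=1-\mathbb E\big[e^{-Kz}\big],\qquad \bar F^u(y)=1-\mathbb E\big[(1-c(Kz))\,e^{-Kz}\big].$$

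**Theorem.**

**(i)** *For every $y>0$,* $\ \bar F^l(y)\le\bar F(y)\le\bar F^u(y)$.

**(ii)** *If $\mathbb E[K^2]<\infty$, then as $y\to\infty$,*
$$
\begin{aligned}
\bar F^l(y)&=\kappa\mu y^{-\delta}+O(y^{-2\delta}),\\
\bar F(y)&=\kappa\mu y^{-\delta}+O(y^{-2\delta}),\\
\bar F^u(y)&=\tfrac{2}{2-\delta}\,\kappa\mu y^{-\delta}+O(y^{-2\delta}).
\end{aligned}
$$
*If only $\kappa<\infty$, the same expansions hold with remainders $o(y^{-\delta})$.*

**(iii)** *For every $y>0$,*
$$\bar F(y)\le \bar F^l(y)+a^2\,\mathbb E\big[(Kz)^2e^{-Kz}\big].$$

Parts (i) and (ii) are Theorem 2 of [1], from which that paper derives its outage, throughput and capacity bounds. The statement in [1] omits the cutoff at $ax=1$ and the hypothesis $\mathbb E[K^2]<\infty$. Section 4 shows that each omission makes it false. Part (iii) is an addition.

## 2. Previous proofs and what is new

The known proof of (i) is short [1, 2, 3]. It separates the *dominant* interferers, each of which causes outage on its own, and applies Chebyshev's inequality to the sum $T$ of the others. We keep this idea.

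The difficult claim is the middle line of (ii). It amounts to $\mathbb P(T>1)=O(x^2)$, where $x$ is the mean number of dominant interferers. The Markov and Chebyshev inequalities give only $O(x)$. I know of two earlier routes to the quadratic estimate.

1. **The stable series.** The proof in [1] identifies the interference as a power-law shot noise, quotes the infinite series for its density from Lowen and Teich [4], and integrates term by term. The later monograph [3] also derives its asymptotics from this series. The classical proof of the series (Pollard [5]) inverts the Laplace transform by contour integration.

2. **A second truncation.** Figueroa-López and Houdré [6] and Duval and Mariucci [7] prove small-time tail estimates for general classes of Lévy processes. Theorem 1 of [7] gives $\mathbb P(T>1)\le C(\delta)x^2$ for small $x$. Its proof introduces a second truncation level, separates the cases of zero, one and several intermediate jumps, and applies a Chernoff bound to the smallest jumps.

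The new step here is inequality (4) below, $\mathbb P(T>1)\le(\mathbb ET)^2$, valid for every $x$. It takes one line and uses no transform, series, exponential moment or second truncation. It comes from the same identity that gives the mean and variance needed for (i). The difficult half of the theorem therefore needs no tool beyond those used for the easy half.

That identity is classical. It is a case of the Mecke equation [11], and it is the size-bias rule for infinitely divisible laws [8]. We prove the case we need. The use of size bias for concentration bounds is due to Ghosh and Goldstein [10], and the first two steps of (4) follow Arratia and Baxendale [9, Lemma 2.1]. Those authors bound the size-bias increment by its maximum, which at level 1 returns Markov's inequality. We use instead that the increment is stochastically smaller than a uniform variable, and this supplies the second factor $\mathbb ET$. I have not seen (4) or part (iii) elsewhere.

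## 3. Proof

Besides Chebyshev's inequality, we use only these basic properties of Poisson processes [11].

- Independent marking and measurable mapping preserve the Poisson property.
- Restrictions to disjoint sets are independent.
- On a set of finite intensity, the process is a Poisson number of i.i.d. points drawn from the normalized intensity.

### Step 1. Remove the dominant interferers

Condition on $W$ throughout Steps 1 and 2. Put
$$x=Kz,\qquad t_i=\frac{\Psi_i|X_i|^{-\alpha}}{Wy},$$
so that $Y/y=\sum_i t_i$. We have $t_i>t$ exactly when $X_i$ lies in the centered disk of area $\pi(\Psi_i/(Wyt))^\delta$. The mean number of such $i$ is therefore $xt^{-\delta}$. So the nonzero $t_i$ form a Poisson process on $(0,\infty)$ with intensity
$$\nu(dt)=x\delta\,t^{-1-\delta}\,dt.$$

Let $T=\sum_{t_i\le1}t_i$. Then $Y\le y$ exactly when no $t_i$ exceeds 1 and $T\le1$. These two events are independent, and the first has probability $e^{-x}$. Hence
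$$\mathbb P(Y>y\mid W)=q(x):=1-e^{-x}+e^{-x}\,\mathbb P(T>1).\tag{1}$$
The function $q$ depends only on $\delta$.

### Step 2. One identity, used three times

Let $V\in[0,1]$ be independent of $T$, with $\mathbb P(V\le v)=v^{1-\delta}$. For every measurable $f:[0,\infty]\to[0,\infty]$,
$$\mathbb E[Tf(T)]=\int_0^1 t\,\mathbb E[f(T+t)]\,\nu(dt)=ax\,\mathbb E[f(T+V)].\tag{2}$$

The second equality holds because $t\,\nu(dt)=ax\,(1-\delta)t^{-\delta}dt$. For the first, let $s_1,\dots,s_N$ be the points in $B=(2^{-k-1},2^{-k}]$, and let $R$ be the sum of the other points in $(0,1]$. By symmetry and the relation $n\,\mathbb P(N=n)=\nu(B)\,\mathbb P(N=n-1)$,
$$
\begin{aligned}
\mathbb E\Big[\sum_{j\le N}s_jf(T)\Big]
&=\sum_{n\ge1}n\,\mathbb P(N=n)\,\mathbb E\big[s_nf(R+s_1+\dots+s_n)\big]\\
&=\int_Bt\,\mathbb E[f(T+t)]\,\nu(dt).
\end{aligned}
$$
Summing over $k\ge0$ proves (2).

Taking $f=1$ gives $\mathbb ET=ax$.

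Taking $f(t)=t$ gives $\operatorname{Var}T=ax\,\mathbb EV=bx$, since $\mathbb EV=\frac{1-\delta}{2-\delta}$. Chebyshev's inequality, applied when $ax<1$, yields
$$\mathbb P(T>1)\le c(x).\tag{3}$$

Finally take $f(t)=\mathbf 1\{t>1\}$. Since $v^{1-\delta}\ge v$ on $[0,1]$, we have $\mathbb P(V>1-s)\le s$ for all $s\ge0$. Therefore
$$\boxed{\ \mathbb P(T>1)\le\mathbb E\big[T\,\mathbf 1\{T>1\}\big]=ax\,\mathbb P(V>1-T)\le ax\,\mathbb ET=(ax)^2.\ }\tag{4}$$

### Step 3. Average over $W$

Inserting $0\le\mathbb P(T>1)\le c(x)$ into (1) and averaging proves (i). Inserting (4) proves (iii).

For (ii), the quantities $\bar F^l,\bar F,\bar F^u$ equal $\mathbb E[g(Kz)]$, where $g(x)$ is respectively
$$1-e^{-x},\qquad q(x),\qquad 1-e^{-x}+e^{-x}c(x).$$
By (4) and $c(x)=bx+O(x^2)$, each satisfies $g(x)=\gamma x+O(x^2)$ as $x\to0$. The respective slopes are $\gamma=1$, $1$ and $1+b=\frac2{2-\delta}$.

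Each $g$ is also bounded. So $|g(x)-\gamma x|\le C\min\{x,x^2\}$ for all $x>0$, with $C$ depending only on $\delta$. Thus
$$\big|\mathbb E[g(Kz)]-\gamma\kappa z\big|\le Cz\,\mathbb E\big[K\min\{1,Kz\}\big].$$
The right side is at most $C\,\mathbb E[K^2]\,z^2$. If only $\kappa<\infty$, it is $o(z)$ by dominated convergence. Since $z=\mu y^{-\delta}$, this proves (ii). $\blacksquare$

## 4. The two side conditions cannot be dropped

**The cutoff.** In [1], the factor $1-c(x)$ is written as
$$\Big(1-\frac{bx}{(1-ax)^2}\Big)^+$$
for all $x$. When $ax>1$, the mean of $T$ exceeds the threshold and the Chebyshev argument does not apply.

For a counterexample, take $\alpha=4$ and $\Psi=W=1$, and choose $y$ so that $x=3$. Then $a=1$ and $b=\frac13$, and the uncut bound asserts $\mathbb P(Y\le y)\ge\frac34e^{-3}$. But $\mathbb ET=3$ and $\operatorname{Var}T=1$, so Chebyshev's inequality gives $\mathbb P(T\le1)\le\frac14$. By (1), $\mathbb P(Y\le y)\le\frac14e^{-3}$, so the uncut bound fails. The authors' later survey [2] does include the restriction on the mean.

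The uncut formula agrees with $\bar F^u$ whenever $aKz<1$ almost surely. Step 3 applies to it unchanged, so it too has the expansion stated in (ii). In particular, if $\kappa<\infty$, it is a valid upper bound for all sufficiently large $y$.

**The second moment.** Suppose $\kappa<\infty$, so that the expansions make sense. The function $x-1+e^{-x}$ is nonnegative and is asymptotic to $x^2/2$ at 0. By Fatou's lemma,
$$\liminf_{y\to\infty}\frac{\kappa z-\bar F^l(y)}{z^2}\ge\frac12\,\mathbb E[K^2].$$
So the first expansion in (ii) forces $\mathbb E[K^2]<\infty$. Part (ii) therefore proves the three expansions of [1] in every case in which all three are true.

The condition does fail in a standard example. For Rayleigh fading with a fixed link length, $\kappa$ is finite, while $\mathbb E[K^2]$ is a positive multiple of $\int_0^\infty s^{-2\delta}e^{-s}\,ds$. This integral diverges when $\alpha\le4$. The $o(y^{-\delta})$ form of (ii) covers that case.

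## 5. Consequences

**An asymptotically exact upper bound.** As $y\to\infty$, the Chebyshev bound of [1] overestimates the outage probability by the factor $\alpha/(\alpha-1)$. The Markov bound of [2] overestimates it by $\alpha/(\alpha-2)$. The Chernoff bound of [1, 2] requires a numerical optimization.

The bound (iii) is explicit. Its ratio to $\bar F(y)$ tends to 1 whenever $\kappa<\infty$, by Step 3 and the inequality $x^2e^{-x}\le\min\{x,x^2\}$. Combining (i) and (iii) with $x-x^2/2\le1-e^{-x}\le x$ also gives, for every $y>0$ and $\mathbb E[K^2]<\infty$,
$$-\tfrac12\,\mathbb E[K^2]\,\mu^2y^{-2\delta}\ \le\ \bar F(y)-\kappa\mu y^{-\delta}\ \le\ \Big(\frac{2}{\alpha-2}\Big)^2\mathbb E[K^2]\,\mu^2y^{-2\delta}.$$

**The other transmission schemes of [1].** The laws of the gains and of $W$ were arbitrary, so the tail bounds and expansions for the remaining schemes are special cases of the Theorem. Let $W_i$ be the gain from interferer $i$ to its own receiver. The $W_i$ are i.i.d. copies of $W$, independent of everything else.

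- *Channel inversion* ([1, Corollary 2]). Assume $\kappa<\infty$. Replace $\Psi_i$ by $\Psi_i/W_i$ and the signal power by 1. Then $K$ becomes the constant $\kappa$.
- *Threshold scheduling at level $\tau>0$* ([1, Theorem 4]). Take $\mu=\lambda\,\mathbb P(W>\tau)$, where $\lambda$ is the intensity of potential transmitters, and condition $W$ on $W>\tau$. Then $K\le\pi\,\mathbb E[\Psi^\delta]\,\tau^{-\delta}$.
- *Both together* ([1, Theorem 5]). Use the same $\mu$, and apply channel inversion with each $W_i$ conditioned on $W_i>\tau$. Then $K$ is the constant $\pi\,\mathbb E[\Psi^\delta]\,\mathbb E[W^{-\delta}\mid W>\tau]$.

In all three cases $K$ is bounded, so the second-moment condition holds automatically.
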